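# The Todd class of the permutohedral variety as a Gaussian average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo and Liu expressed the Todd class of the permutohedral variety $X_d$ as a sum over spider diagrams, and showed that the coefficients are the values of the Berline–Vergne function. We give a short proof directly from the definition of that function. Averaging its defining identity over a complex Gaussian vector eliminates the recursion. The phases of the Gaussian coordinates produce the spider diagrams, and the moduli produce their weights. We also show that the Todd class is not effective for $d\ge 13$.

## 1. Statements and earlier work

Put $n=d+1$, and give $W=\{y\in\mathbb C^n:\sum y_a=0\}$ the standard Hermitian product. For $\emptyset\ne S\subsetneq[n]$, let $e_S\in W$ be the orthogonal projection of the indicator vector of $S$. A chain $T=(T_1\subsetneq\dots\subsetneq T_k)$ of such sets gives a cone $\sigma_T$ generated by the $e_{T_i}$. These cones form the braid fan, which is smooth for the lattice generated by the $e_S$. Its toric variety is $X_d$, with rational Chow ring

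$$A=\mathbb Q[x_S]\big/\big(x_Sx_{S'}\text{ for }S,S'\text{ incomparable};\ \ \ell_a-\ell_b\text{ for }a,b\in[n]\big),\qquad \ell_a=\sum_{S\ni a}x_S.$$

The class of the orbit closure $V(\sigma_T)$ is $x_T=\prod_{S\in T}x_S$, and

$$\operatorname{Td}(X_d)=\prod_S\tau(x_S),\qquad \tau(x)=\frac{x}{1-e^{-x}}=\sum_{m\ge0}c_mx^m.$$

See [Fu, Chapter 5] for these facts.

Write $T_0=\emptyset$, $T_{k+1}=[n]$ and $t_i=|T_i|$. A *spider diagram* $\Gamma$ on $T$ is a partition of $\{1,\dots,k\}$ into intervals, called *spiders*, each with a marked element, its *head*. The elements of a spider before its head are *left legs*, and those after it are *right legs*.

To define the weight of $\Gamma$, adjoin the spiders $\{0\}$ and $\{k+1\}$. For two neighbouring spiders with heads $a<b$, let $j$ be the last element of the first, and form

$$\frac{t_{j+1}-t_j}{t_b-t_a}\ \prod_{a<i\le j}\frac{t_i-t_{i-1}}{t_i-t_a}\ \prod_{j<i<b}\frac{t_{i+1}-t_i}{t_b-t_i}.\tag{1}$$

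Let $\operatorname{wt}(\Gamma)$ be the product of (1) over all neighbouring pairs. This is the weight of [CL2] with its factors regrouped. The leading fractions make up the "boundary weight", and the others make up the "internal weights". (The factor $i=a+1$ of the first product and the factor $i=b-1$ of the second equal $1$.)

Let $\alpha^{\mathrm{BV}}$ be the Berline–Vergne function, whose definition is recalled in Section 2. The following is the main theorem of [CL2].

**Theorem 1 (Castillo–Liu).** *We have $\operatorname{Td}(X_d)=\sum_T\alpha^{\mathrm{BV}}(T)\,[V(\sigma_T)]$, and*

$$\alpha^{\mathrm{BV}}(T)=\sum_{\Gamma}\operatorname{wt}(\Gamma)\prod_{\text{spiders of }\Gamma}(-1)^{l+r}\binom{l+r}{r}c_{l+r+1}.\tag{2}$$

*The sum is over all spider diagrams on $T$. The product omits the two adjoined spiders, and $l,r$ count the left and right legs of a spider.*

In the notation of [CL2], the product in (2) is $\operatorname{sgn}(\Gamma)\operatorname{Binom}(\Gamma)\operatorname{Tdcoeff}(\Gamma)$.

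**Theorem 2.** *For $d\ge13$, the class $\operatorname{Td}(X_d)$ is not a nonnegative combination of classes of subvarieties.*

### Earlier work

The only proof of Theorem 1 that I know is the original one, which has two parts.

1. It derives a symmetric rule for removing squares in $A$. It then iterates the rule, by a pruning induction on edge-labelled spider diagrams.
2. It identifies the result with $\alpha^{\mathrm{BV}}$ through Riemann–Roch and the uniqueness theorem of [CL1], which rests on mixed valuations of hypersimplices.

The second part could be replaced by the general comparison [GP, FP] between the constructions of Berline–Vergne and Pommersheim–Thomas [PT]. The first part would remain.

Castillo and Liu deduced non-effectivity for $d\ge24$ from a negative value of (2) found by computer. Ferroni [Fe] later found, for every $n\ge19$, a matroid polytope in $\mathbb R^n$ with a negative Ehrhart coefficient. By Riemann–Roch, this gives non-effectivity for $d\ge18$. The class is effective for $d\le6$ [CL1].

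### What is new

Our proof of Theorem 1 replaces both parts of the original proof by the computation of one expectation. It needs no rewriting rule, edge labellings, uniqueness theorem or Riemann–Roch. From Berline and Vergne it takes only their definition. The diagrams and weights come out of the computation, and $\operatorname{wt}(\Gamma)$ turns out to be a probability.

The key step is the averaging formula (4), which I have not found in the literature. The bound in Theorem 2 also appears to be new; I do not claim that it is optimal. The proofs of the two theorems are independent.

Several ingredients have precedents. Step 1 below is a special case of [BV2]. The degree-zero part of a cone's generating function occurs in Morelli's formulas [Mo]. Guo, Paycha and Zhang [GPZ] read the Berline–Vergne identity as a splitting into holomorphic and polar parts. Step 3 resembles Postnikov's constant-term computation of volumes of permutohedra [Po].

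## 2. The Berline–Vergne function

Berline and Vergne [BV1, §4] attach a meromorphic function $\mu(K)$ to each pointed rational cone $K$. It is defined by $\mu(\{0\})=1$ and the recursion

$$\sum_{\text{lattice points }y\in K}e^{\langle\xi,y\rangle}=\sum_{\text{faces }F\text{ of }K}\mu(K/F)(\pi_F\xi)\int_Fe^{\langle\xi,y\rangle}\,dy.$$

Here $K/F$ is the image of $K$ modulo the span of $F$, and $\pi_F$ is the orthogonal projection onto the annihilator of $F$. The measure $dy$ is normalized by the lattice. One sets $\alpha^{\mathrm{BV}}(T)=\mu_T(0)$, where $\mu_T=\mu(K)$ and $K$ is the polar cone of $\sigma_T$ in the dual of its span.

Let $W_T$ be the complex span of $\sigma_T$, and let $\pi_T:W\to W_T$ be the orthogonal projection. Use coordinates $\xi=\sum_{i=1}^k x_ie_{T_i}$ on $W_T$, where $x_i$ abbreviates $x_{T_i}$.

Since $\sigma_T$ is smooth, $K$ is the negative orthant in the dual lattice basis. So the left side of the recursion is $\prod_i(1-e^{-x_i})^{-1}$. The faces of $K$ correspond to the subchains $U\subseteq T$, and the face for $U$ contributes $\mu_U(\pi_U\xi)\prod_{T_i\notin U}x_i^{-1}$. Multiplied by $x_1\cdots x_k$, the definition therefore reads

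$$\prod_{i=1}^k\tau(x_i)=\sum_{U\subseteq T}x_U\,\mu_U(\pi_U\xi)\qquad(\xi\in W_T).\tag{3}$$

Each $\mu_T$ is holomorphic at $0$. Indeed, suppose this holds for shorter chains. Then (3) shows that $x_T\mu_T$ is holomorphic at $0$. It vanishes on each hyperplane $x_i=0$, by (3) for the chain $T\setminus\{T_i\}$. Hence it is divisible by $x_T$.

## 3. Proof of Theorem 1

### Step 1. The Todd class

Treat all the $x_S$ as independent variables, and put $\xi=\sum_Sx_Se_S$. Consider the power series

$$\prod_S\tau(x_S)-\sum_{\text{chains }U}x_U\,\mu_U(\pi_U\xi).$$

By (3), it vanishes when the variables outside any one chain are set to zero. So each of its monomials involves two incomparable sets, and the series is zero in $A\otimes\mathbb C$.

Every linear function of $\xi$ is a combination of the differences $\xi_a-\xi_b=\ell_a-\ell_b$, which vanish in $A$. Thus $\mu_U(\pi_U\xi)$ reduces to $\mu_U(0)$, and

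$$\operatorname{Td}(X_d)=\sum_U\alpha^{\mathrm{BV}}(U)\,x_U.$$

It remains to prove (2), which also shows that these coefficients are rational.

### Step 2. Average the definition

Fix $T$. Take the part of degree $k$ in (3) and divide by $x_1\cdots x_k$:

$$\sum_{m_1+\dots+m_k=k}\ \prod_{i=1}^kc_{m_i}x_i^{m_i-1}=\alpha^{\mathrm{BV}}(T)+\sum_{U\subsetneq T}\frac{p_U(\pi_U\xi)}{\prod_{T_i\notin U}x_i},$$

where the $p_U$ are polynomials. Now let $\xi\in W_T$ be a standard complex Gaussian vector, with density proportional to $e^{-\|\xi\|^2}$. Every term is integrable, because the $x_i$ are linear coordinates and $1/|x|$ is locally integrable on $\mathbb C$.

For $U\subsetneq T$ and $|\lambda|=1$, consider the unitary map of $W_T$ that fixes $W_U$ pointwise and multiplies its orthogonal complement by $\lambda$. It preserves the law of $\xi$ and the vector $\pi_U\xi$. It multiplies each $x_i$ with $T_i\notin U$ by $\lambda$, since such an $x_i$ vanishes on $W_U$. So it multiplies the term for $U$ by $\lambda^{|U|-k}$, and that term must have mean zero. Therefore

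$$\boxed{\ \alpha^{\mathrm{BV}}(T)=\mathbb E\sum_{m_1+\dots+m_k=k}\ \prod_{i=1}^kc_{m_i}x_i^{m_i-1}.\ }\tag{4}$$

To sample $\xi$, take a standard complex Gaussian among the vectors of $\mathbb C^n$ that are constant on each block $T_{i+1}\setminus T_i$, and project it orthogonally to $W_T$. If $z_0,\dots,z_k$ are its values on the blocks, then

$$x_i=z_{i-1}-z_i.$$

The joint density of the $z_i$ is proportional to $\prod_i e^{-(t_{i+1}-t_i)|z_i|^2}$. So their phases and moduli are all independent, the phases are uniform, and $|z_i|^2$ is exponential with rate $t_{i+1}-t_i$.

### Step 3. The phases give the diagrams

Fix the moduli, which are almost surely distinct and nonzero. Averaging over the phases in (4) extracts the constant term of the Laurent expansion in $z_0,\dots,z_k$.

Expand $c_{m_i}(z_{i-1}-z_i)^{m_i-1}$ by the binomial theorem if $m_i\ge1$, and as a geometric series if $m_i=0$. Three kinds of terms occur, with $l,r\ge0$:

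| Kind | Term | Occurs when | Step |
|---|---|---|---|
| head | $(-1)^r\binom{l+r}{r}c_{l+r+1}\,z_{i-1}^{l}z_i^{r}$ | $m_i=l+r+1$ | $-l\to r$ |
| left leg | $-z_{i-1}^{l}z_i^{-l-1}$ | $m_i=0$ and $\lvert z_{i-1}\rvert<\lvert z_i\rvert$ | $-l\to-l-1$ |
| right leg | $z_{i-1}^{-r-1}z_i^{r}$ | $m_i=0$ and $\lvert z_{i-1}\rvert>\lvert z_i\rvert$ | $r+1\to r$ |

The last column records the monomial $z_{i-1}^{-h}z_i^{h'}$ as a step $h\to h'$. A product of $k$ terms, one for each $i$, is constant exactly when its steps join up into a walk from $0$ to $0$. The condition $\sum m_i=k$ is then automatic, since the product has degree zero.

From a positive height, only a right-leg step is possible. From any other height, only a left-leg step or a head step is possible. So between consecutive visits to $0$, the walk has the form

$$0\to-1\to\dots\to-l\to r\to r-1\to\dots\to0.$$

This consists of $l$ left legs, a head and $r$ right legs, so it is a spider. Its coefficients multiply to $(-1)^{l+r}\binom{l+r}{r}c_{l+r+1}$.

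The walks are thus in bijection with the spider diagrams. A diagram $\Gamma$ contributes exactly on the event

$$E_\Gamma:\qquad |z_{i-1}|<|z_i|\ \text{ for all left legs }i,\qquad |z_{i-1}|>|z_i|\ \text{ for all right legs }i.$$

Averaging over the moduli now gives (2), with $\mathbb P(E_\Gamma)$ in place of $\operatorname{wt}(\Gamma)$.

### Step 4. The moduli give the weights

With $a,j,b$ as in (1), the legs between the heads $a$ and $b$ require

$$|z_a|>\dots>|z_j|<\dots<|z_{b-1}|.\tag{5}$$

Different pairs of neighbouring heads involve disjoint sets of variables, so these conditions are independent. It suffices to show that (5) has probability (1).

Among independent exponential variables, a given one is the smallest with probability equal to its rate divided by the sum of the rates. Conditional on this, the relative order of the others has its original law, by memorylessness.

First, $|z_j|$ must be the smallest of $|z_a|,\dots,|z_{b-1}|$. This has probability $(t_{j+1}-t_j)/(t_b-t_a)$. The remaining conditions on the two sides of $j$ are then independent, and we apply the same rule repeatedly.

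- For $i=j,\dots,a+1$ in turn, $|z_{i-1}|$ must be the smallest of $|z_a|,\dots,|z_{i-1}|$. This contributes $(t_i-t_{i-1})/(t_i-t_a)$.
- For $i=j+1,\dots,b-1$ in turn, $|z_i|$ must be the smallest of $|z_i|,\dots,|z_{b-1}|$. This contributes $(t_{i+1}-t_i)/(t_b-t_i)$.

The product is (1). Hence $\mathbb P(E_\Gamma)=\operatorname{wt}(\Gamma)$, and Theorem 1 is proved. ∎

**Example.** Take $n=25$ and $(t_1,\dots,t_4)=(10,12,13,15)$. Since $c_3=0$, only diagrams with spider sizes $1+1+1+1$, $2+1+1$, $2+2$ or $4$ contribute. Grouping them in this order gives

$$720\,\alpha^{\mathrm{BV}}(T)=45-55+\frac{29}{4}+\frac{1604}{585}=-\frac{19}{2340}.$$

This recovers the value $-19/1684800$ found in [CL2].

## 4. Proof of Theorem 2

We show that a mixed Ehrhart coefficient of two hypersimplices is negative. The relevance of these coefficients comes from [CL1], and the idea of cutting corners off a hypersimplex comes from [Fe].

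We use the following standard facts [Fu, §§3.4, 3.5, 5.3]. A lattice polytope $P$ whose normal fan coarsens the braid fan defines a base-point-free divisor class $D_P$ on $X_d$, and $D_{P+Q}=D_P+D_Q$. For each positive integer $u$, the number of lattice points of $uP$ is

$$\operatorname{Lat}(uP)=\int_{X_d}e^{uD_P}\operatorname{Td}(X_d).$$

Write $q(P)$ for the coefficient of $u^2$ in this polynomial. Two base-point-free divisors have nonnegative intersection number with every surface. So if $\operatorname{Td}(X_d)$ is effective, then

$$q(P+Q)-q(P)-q(Q)=\int_{X_d}D_PD_Q\operatorname{Td}(X_d)\ge0.\tag{6}$$

Let $\Delta_s=\{y\in[0,1]^{14}:\sum y_a=s\}$, placed in the first $14$ coordinates of $\mathbb R^n$, where $n\ge14$. Its support function is the sum of the $s$ largest of those coordinates, so its normal fan coarsens the braid fan. We show that $P=\Delta_6$ and $Q=\Delta_8$ violate (6).

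**The Minkowski sum.** Adding support functions shows that $\Delta_6+\Delta_8$ is the convex hull of the permutations of the vector with six entries $2$, two entries $1$ and six entries $0$. By Rado's theorem [Ra], this hull consists of the points $y$ with coordinate sum $14$ such that each $y(S)=\sum_{a\in S}y_a$ is at most the sum of the $|S|$ largest entries of that vector. That is,

$$\Delta_6+\Delta_8=\{y\in2\Delta_7:\ y(S)\le13\text{ for all }S\subset[14]\text{ with }|S|=7\}.$$

A point of $2\Delta_7$ violates at most one of these inequalities, since for $S\ne S'$,

$$y(S)+y(S')=y(S\cap S')+y(S\cup S')\le12+14.$$

For $0\le j<u$, there are $\binom{j+6}{6}^2$ lattice points of $2u\Delta_7$ with $y(S)=14u-j$. Indeed, the numbers $2u-y_a$ for $a\in S$, and the numbers $y_a$ for $a\notin S$, are two arbitrary lists of seven nonnegative integers with sum $j$.

Also $q(\Delta_8)=q(\Delta_6)$, by the symmetry $y_a\mapsto1-y_a$. So the left side of (6) equals

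$$4q(\Delta_7)-2q(\Delta_6)-C,\qquad C=\binom{14}{7}\,[u^2]\sum_{j=0}^{u-1}\binom{j+6}{6}^2.\tag{7}$$

**The numbers.** Put $f_i(u)=\binom{u+13-i}{13}$. Inclusion–exclusion over the coordinates exceeding $u$ gives the standard formula

$$\operatorname{Lat}(u\Delta_s)=\sum_{i=0}^{s-1}(-1)^i\binom{14}{i}f_i\big((s-i)u\big).$$

Summing Li Shanlan's classical identity $\binom{j+6}{6}^2=\sum_{i=0}^6\binom6i^2\binom{j+12-i}{12}$ over $j$ gives

$$\sum_{j=0}^{u-1}\binom{j+6}{6}^2=\sum_{i=0}^6\binom6i^2f_{i+1}(u).$$

Set $\beta=\sum_{1\le a<b\le13}\frac1{ab}$ and $\eta_i=\sum_{a=i}^{13-i}\frac1a$, so that $\eta_7=0$. Multiplying out the linear factors of $f_i$ gives

$$[u^2]f_0=\beta,\qquad [u^2]f_i=(-1)^{i-1}\frac{(i-1)!\,(13-i)!}{13!}\,\eta_i\quad(1\le i\le7).$$

Consequently,

$$q(\Delta_s)=s^2\beta-\sum_{i=1}^{s-1}\frac{14(s-i)^2}{i(14-i)}\,\eta_i\qquad(s=6,7),$$

$$C=264\eta_1-792\eta_2+900\eta_3-480\eta_4+120\eta_5-12\eta_6.$$

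With errors below $10^{-5}$, the constants are:

| $\beta$ | $\eta_1$ | $\eta_2$ | $\eta_3$ | $\eta_4$ | $\eta_5$ | $\eta_6$ |
|---|---|---|---|---|---|---|
| 4.27118 | 3.10321 | 2.01988 | 1.42897 | 0.99563 | 0.63452 | 0.30952 |

They give $q(\Delta_7)\approx45.81$, $q(\Delta_6)\approx44.31$ and $C\approx100.10$, each with error below $0.05$. So (7) is less than $4\cdot46-2\cdot44-100=-4$, which violates (6). ∎

Only the two-dimensional part of the Todd class enters (6). By Theorem 1, it follows that for every $d\ge13$ some chain $T$ with $d-2$ members has $\alpha^{\mathrm{BV}}(T)<0$.
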